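\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the regularity of the extremal function\\ associated to intrinsic norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of P.~Guan's theorem that the extremal function of the intrinsic norms of Chern--Levine--Nirenberg and Bedford--Taylor is $C^{1,1}$ up to the boundary and is a limit of nearly maximal plurisubharmonic functions bounded in $C^2$. We regularize the least eigenvalue of the complex Hessian instead of its determinant. The uniform estimate then follows by comparing a solution with its images under unitary motions.
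\end{abstract}

\section{Introduction}

Chern, Levine and Nirenberg \cite{CLN} used bounded plurisubharmonic functions to measure the homology classes of a complex manifold, and Bedford and Taylor \cite{BT2} extended their construction to functions that are merely continuous. When the manifold $M$ has interior $M^0$, inner boundary $\Gamma_0$ and outer boundary $\Gamma_1$, the extended norm of $\Gamma_1$ is computed by the \emph{extremal function}. This is the function $u\in C(M)$, plurisubharmonic in $M^0$, for which
\begin{equation}\label{MA}
(dd^cu)^n=0\ \text{ in } M^0,\qquad u=0\ \text{ on }\Gamma_0,\qquad u=1\ \text{ on }\Gamma_1 ,
\end{equation}
where $d^c=i(\bar\partial-\partial)$. A Lipschitz solution was found in \cite{BT2}, and Bedford and Forn\ae ss \cite{BF} showed that it need not be $C^2$. P.~Guan \cite{PG} proved that it is $C^{1,1}$. From this he deduced a boundary formula for the extended norm, and the Chern--Levine--Nirenberg conjecture for that norm.

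Guan's proof solves nondegenerate Monge--Amp\`ere equations by the continuity method and bounds their solutions uniformly in $C^2$. The hard step is the bound for the mixed second derivatives on the boundary. There one differentiates the equation along a tangential field with variable coefficients, absorbs the resulting error by a quadratic gradient term as in Caffarelli--Kohn--Nirenberg--Spruck \cite{CKNS}, and applies a local barrier due to B.~Guan \cite{BG}. The quadratic term is still used for this estimate in recent work such as \cite{DS}.

In this paper we use instead the equation
\[
\lambda(u)+\eps\Delta u=0,
\]
where $\lambda(u)$ is the least eigenvalue of $(u_{j\bar k})$. It is uniformly elliptic, so its solvability is standard and no continuity argument is needed. It has no right-hand side and is invariant under unitary motions, so the derivative of a solution along an infinitesimal unitary motion obeys the maximum principle with no error term. Finally, since $U(n)$ is transitive on the sphere, every tangent vector to $\partial M$ extends to such a motion whose normal component on $\partial M$ vanishes to second order at the given point. One explicit global barrier then gives the mixed estimate, on $\Gamma_0$ and $\Gamma_1$ alike. We never differentiate the equation, and we need no preliminary interior gradient estimate.

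Several of these ingredients have a history. The Bellman form of the complex Monge--Amp\`ere equation goes back to Gaveau \cite{Ga}; for uniformly elliptic approximations of the real analogue see Oberman--Silvestre \cite{OS}. Infinitesimal rotations were used in boundary estimates for real Hessian equations by Caffarelli--Nirenberg--Spruck \cite{CNS} and Ivochkina--Trudinger--Wang \cite{ITW}. Barriers made from a subsolution come from \cite{GS,BG}, the use of second differences from \cite{BT1}, and the treatment of the double normal derivative from \cite{CKNS}. Skew-Hermitian fields appear in two recent papers. Gao, Ma, Yu and Zhang \cite{GMYZ} use the matrix \eqref{B} below to reduce a global Hessian bound to a previously known boundary bound. Dinew and Sroka \cite{DS} use such fields to estimate the double normal derivative for general boundary data, and find an obstruction to the existence of the fields they need. We require only the one real condition \eqref{tangent}, which we verify directly. What seems to be new here is the combination of these fields with the regularization above, and the short boundary estimate that results.

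\medskip

We now fix the setting, which is that of \cite{PG}. Let
\begin{equation}\label{M}
M=\overline{\Omega^*}\setminus\bigcup_{j=1}^N\Omega_j ,
\end{equation}
where $\Omega^*,\Omega_1,\dots,\Omega_N\subset\C^n$ are bounded strongly pseudoconvex domains with $C^\infty$ boundary, the sets $\overline\Omega_j$ are pairwise disjoint subsets of $\Omega^*$, and $K=\bigcup_j\overline\Omega_j$ is holomorphically convex in $\Omega^*$. Put $\Gamma_0=\partial K$ and $\Gamma_1=\partial\Omega^*$. Let $\B$ be the class of $w\in C^2(M)$ that equal $0$ on $\Gamma_0$ and $1$ on $\Gamma_1$, and are plurisubharmonic with $0<w<1$ in $M^0$. Set
\[
I(w)=\int_{M}dw\wedge d^cw\wedge(dd^cw)^{n-1}.
\]
The extended norm of the class of $\Gamma_1$ is
\[
\tilde N(\{\Gamma_1\})=\sup_w\,\inf_T\,\bigl|T\bigl(d^cw\wedge(dd^cw)^{n-1}\bigr)\bigr| ,
\]
where $w$ runs over continuous plurisubharmonic functions with $0<w<1$, and $T$ over smooth compactly supported currents representing the class.

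The geometry of $M$ enters only through the following subsolution, which is also the starting point of \cite{PG}. We include its construction.

\begin{proposition}\label{sub}
If $M$ is as in \eqref{M}, there is $v\in C^\infty(M)$, strictly plurisubharmonic on $M$, with $v=0$ on $\Gamma_0$, $v=1$ on $\Gamma_1$, $v>0$ in $M^0$ and $\nabla v\neq0$ on $\partial M$.
\end{proposition}

The main result is Guan's Regularity Theorem in its full form.

\begin{theorem}[Regularity Theorem]\label{main}
Let $M$ be as in \eqref{M}. Problem \eqref{MA} has a unique solution $u$, and there are $u_k\in\B$ with
\[
\sup_k\|u_k\|_{C^2(M)}<\infty,\qquad \sup_M\,(dd^cu_k)^n\to0,\qquad \|u_k-u\|_{C^{1,\alpha}(M)}\to0
\]
for every $0<\alpha<1$. In particular $u\in C^{1,1}(M)$.
\end{theorem}

Here $(dd^cu_k)^n$ is identified with its density $4^nn!\det((u_k)_{j\bar l})$. For completeness we also derive the two consequences drawn in \cite{PG}, by the argument given there.

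\begin{theorem}\label{formula}
If $r$ is a defining function of $\Omega^*$, and $du=(\partial u/\partial r)\,dr$ on $\Gamma_1$, then
\[
\tilde N(\{\Gamma_1\})=\int_{\Gamma_1}\Bigl(\frac{\partial u}{\partial r}\Bigr)^n d^cr\wedge(dd^cr)^{n-1}.
\]
\end{theorem}

\begin{theorem}\label{conj}
$\tilde N(\{\Gamma_1\})=\inf_{w\in\B}I(w)$.
\end{theorem}

Section 2 proves the uniform $C^2$ bound, given Proposition \ref{sub}. Section 3 constructs the subsolution and deduces the three theorems.

\section{Estimates for the regularized extremal function}

We identify $\C^n$ with $\R^{2n}$, and write $\nabla$, $D^2$ and $\Delta$ for the real gradient, Hessian and Laplacian. For $e\in\C^n$ put
\[
w_{e\bar e}=\sum_{j,k}w_{j\bar k}e_j\bar e_k=\tfrac14\bigl(D^2w(e,e)+D^2w(ie,ie)\bigr),
\qquad \lambda(w)=\min_{|e|=1}w_{e\bar e}.
\]
For $\eps>0$ consider the problem
\begin{equation}\label{reg}
F(u):=\lambda(u)+\eps\Delta u=0\ \text{ in } M,\qquad u=0\ \text{ on }\Gamma_0,\qquad u=1\ \text{ on }\Gamma_1 .
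\end{equation}
As in \cite{PG}, classical solutions are supplied by the Evans--Krylov theory \cite{E,K}. We use it in the following form; see Safonov \cite{S}, and also \cite[Theorem 1.4]{SS} for the regularity up to the boundary.

\begin{thmA}
Let $D\subset\R^m$ be a bounded domain with $C^\infty$ boundary, let $g\in C^\infty(\overline D)$, and let $\mathcal A$ be a nonempty compact set of positive definite symmetric matrices. Then there is $u\in C^2(\overline D)$ with $\min_{a\in\mathcal A}\operatorname{tr}(aD^2u)=0$ in $\overline D$ and $u=g$ on $\partial D$.
\end{thmA}

The operator $F$ is the minimum over $|e|=1$ of the operators $w\mapsto w_{e\bar e}+\eps\Delta w$, whose coefficient matrices are constant and lie between $\eps I$ and $(\eps+\frac14)I$. So Theorem A, applied on each component of $M^0$, gives a solution $u^\eps\in C^2(M)$ of \eqref{reg}. It gives no bound that is uniform in $\eps$, and we use it only for existence.

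Let $v$ be as in Proposition \ref{sub}, and fix $c_0>0$ with $\lambda(v)\ge c_0$ on $M$. Let $h\in C^\infty(M)$ be the harmonic function equal to $v$ on $\partial M$. Since $\Omega^*$ is connected, every component of $M^0$ has boundary points on $\Gamma_0$. Hence $h<1$ in $M^0$, and Hopf's lemma gives $h_\nu<0$ on $\Gamma_1$, where $\nu$ is the inner normal of $M$. Below, $C$ and $c$ denote positive constants that depend only on $M$ and $v$.

\begin{theorem}\label{est}
For every $\eps>0$ we have $\Delta u^\eps\ge0$, $v\le u^\eps\le h$ and $\|u^\eps\|_{C^2(M)}\le C$.
\end{theorem}

\begin{proof}
In this proof $u$ stands for $u^\eps$. At each $z\in M$ choose a unit vector $e=e(z)$ with $u_{e\bar e}(z)=\lambda(u)(z)$, and define the linear operator
\[
Lw=w_{e\bar e}+\eps\Delta w .
\]
Then
\begin{equation}\label{L}
Lu=0,\qquad Lw\ge F(w)\ \text{ for every $C^2$ function } w .
\end{equation}
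In particular $Lw\ge0$ if $w$ is plurisubharmonic. The maximum principle holds for $L$, with no regularity of $e(z)$: if $Lw\ge0$ and $\delta>0$, then $L(w+\delta|z|^2)>0$, so $w+\delta|z|^2$ has no interior maximum.

\medskip\noindent
\emph{$C^0$-estimates.} Since $\lambda(u)\le\frac1{4n}\Delta u$, the equation gives
\begin{equation}\label{signs}
\Delta u\ge0,\qquad \lambda(u)=-\eps\Delta u\le0\qquad\text{on } M .
\end{equation}
Thus $u\le h$. Since $L(v-u)\ge0$, we also have $v\le u$.

\medskip\noindent
\emph{$C^1$-estimates on the boundary.} The functions $v\le u\le h$ agree on $\partial M$ and are locally constant there. So their gradients are normal to $\partial M$, and $v_\nu\le u_\nu\le h_\nu$. Now $v_\nu>0$ on $\Gamma_0$ and $h_\nu<0$ on $\Gamma_1$. Therefore
\begin{equation}\label{sigma}
\nabla u=\sigma\nabla v\ \text{ on }\partial M,\qquad\text{for a function $\sigma$ with } c\le\sigma\le C .
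\end{equation}

\medskip\noindent
\emph{$C^2$-estimates.} These rest on one lemma. We regard a map $X:\C^n\to\C^n$ as a real vector field, so that $Xw=X\cdot\nabla w$ with the Euclidean inner product of $\R^{2n}$.

\begin{lemma}\label{mp}
Let $X(z)=\xi+Bz$, where $\xi\in\C^n$ and $B$ is skew-Hermitian, and let $w$ be one of $Xu$, $-Xu$, $X(Xu)$. If $b\in C^2(M)$ satisfies $Lb\le0$, and $w\le b$ on $\partial M$, then $w\le b$ on $M$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mp}]
The flow $g_t$ of $X$ consists of affine maps with unitary linear part $e^{tB}$. Hence $F(u\circ g_t)=F(u)\circ g_t=0$, and \eqref{L} gives $L(u\circ g_t-u)\ge0$ wherever $u\circ g_t$ is defined. Let $M_s=\{z\in M:\operatorname{dist}(z,\partial M)\ge s\}$ with $s>0$ small. For small $t>0$, each of
\[
\frac{u\circ g_t-u}{t},\qquad \frac{u\circ g_{-t}-u}{t},\qquad \frac{u\circ g_t+u\circ g_{-t}-2u}{t^2}
\]
is a subsolution for $L$ on $M_s$. As $t\to0$ they converge uniformly on $M_s$ to $Xu$, $-Xu$ and $X(Xu)$. So the maximum of $w-b$ over $M_s$ is attained on $\partial M_s$. Since $w-b$ is continuous on $M$, we may let $s\to0$.
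\end{proof}

Fix a point of $\partial M$. By a unitary motion we may assume that it is the origin and that $\nabla v(0)=(0,\dots,0,\kappa)$, where $c\le\kappa\le C$. Write $z_n=x_n+iy_n$. The tangent space at $0$ is $T=\{x_n=0\}$, and $|x_n|\le C|z|^2$ on $\partial M$.

\smallskip
\emph{Step 1: tangential and mixed derivatives.} Let $\xi\in T$ be a unit vector, and let $\eta=(\eta',\eta_n)\in\C^{n-1}\times i\R$ be the orthogonal projection of $D^2v(0)\xi$ onto $T$. The matrix
\begin{equation}\label{B}
B=\frac1\kappa\begin{pmatrix}0&\eta'\\ -(\eta')^*&\eta_n\end{pmatrix}
\end{equation}
is skew-Hermitian, $|B|\le C$, and $B\nabla v(0)=\eta$. Put $X(z)=\xi+Bz$. As a real matrix $B$ is skew-symmetric, so for every $w\in C^2(M)$,
\begin{equation}\label{grad}
\nabla(Xw)(0)=D^2w(0)\xi-B\nabla w(0).
\end{equation}
Thus $\nabla(Xv)(0)$ is orthogonal to $T$. Also $Xv(0)=0$. By Taylor's formula $|Xv|\le C(|x_n|+|z|^2)$, and so
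\begin{equation}\label{tangent}
|Xv|\le C|z|^2\quad\text{on }\partial M .
\end{equation}
By \eqref{sigma}, $Xu=\sigma Xv$ on $\partial M$, so $Xu$ obeys a bound of the same form there. Now take
\[
b=u-v+c_0|z|^2 .
\]
Then $b=c_0|z|^2$ on $\partial M$, and $Lb\le0$ because $v-c_0|z|^2$ is plurisubharmonic. Lemma \ref{mp}, applied to $\pm Xu$ and $Cb$, gives
\[
|Xu|\le Cb\le C\bigl(h-v+c_0|z|^2\bigr)\le C'|z|\quad\text{on } M,
\]
the last inequality because $h-v$ is a fixed smooth function vanishing on $\partial M$. Since $Xu\in C^1(M)$, it follows that $|\nabla(Xu)(0)|\le C$. By \eqref{grad} and \eqref{sigma},
\[
|D^2u(0)\xi|\le C .
\]
This bounds every entry of $D^2u(0)$ except $u_{x_nx_n}(0)$.

\smallskip
\emph{Step 2: the double normal derivative.} The function $u-\sigma(0)v$ is constant on $\partial M$ near $0$, and its gradient vanishes at $0$. Hence its Hessian at $0$ vanishes on $T\times T$. Since $T\supset\C^{n-1}\times\{0\}$, we get
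\[
(u_{j\bar k}(0))_{j,k<n}=\sigma(0)\,(v_{j\bar k}(0))_{j,k<n}\ge cI .
\]
By Step 1 the entries $u_{j\bar n}(0)$ with $j<n$ are bounded. So for all $\zeta=(\zeta',\zeta_n)\in\C^n$,
\[
u_{\zeta\bar\zeta}(0)\ge c|\zeta'|^2-2C|\zeta'||\zeta_n|+u_{n\bar n}(0)|\zeta_n|^2 .
\]
If $u_{n\bar n}(0)>C^2/c$, the right side is positive for all $\zeta\ne0$, which contradicts $\lambda(u)\le0$. Hence $u_{x_nx_n}(0)=4u_{n\bar n}(0)-u_{y_ny_n}(0)$ is bounded above. We conclude that $D^2u\le CI$ on $\partial M$.

\smallskip
\emph{Step 3: the interior.} Apply Lemma \ref{mp} to $X(Xu)$, with $X$ a constant unit vector and $b=C$. This gives $D^2u\le CI$ on $M$. Since $\Delta u\ge0$, we also have $D^2u\ge-(2n-1)CI$. Finally, we bound $\nabla u$ at any point by integrating $D^2u$ along the segment to a nearest boundary point and using \eqref{sigma}.
\end{proof}

\section{Construction of the subsolution}

We glue three strictly plurisubharmonic functions, as in \cite{PG}, by means of the usual regularized maximum.

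\begin{lemma}\label{max}
For each $\gamma>0$ there is $m\in C^\infty(\R^2)$ such that $m(s,t)\ge\max(s,t)$, with equality when $|s-t|\ge\gamma$, and such that $m(f,g)$ is strictly plurisubharmonic whenever $f$ and $g$ are smooth and strictly plurisubharmonic.
\end{lemma}

\begin{proof}
Let $\theta$ be the convolution of $|t|$ with a smooth even probability density supported in $[-\gamma,\gamma]$. Then $\theta$ is convex, $|\theta'|\le1$, and $\theta(t)\ge|t|$ with equality for $|t|\ge\gamma$. Take $m(s,t)=\frac12(s+t+\theta(s-t))$. With $\theta'$ evaluated at $f-g$,
\[
dd^cm(f,g)\ge\tfrac12(1+\theta')\,dd^cf+\tfrac12(1-\theta')\,dd^cg>0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sub}]
Let $r_0$ and $r_1$ be smooth defining functions on $\C^n$ for $\bigcup\Omega_j$ and $\Omega^*$, negative inside, and strictly plurisubharmonic near $\Gamma_0$ and $\Gamma_1$ respectively. All sets below are taken in $M$. Choose $a>0$ so small that the collars $\{r_0\le a\}$ and $\{r_1\ge-2a\}$ are disjoint, with $r_0$ strictly plurisubharmonic on the first and $r_1$ on the second.

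For a holomorphically convex compact set in a Stein manifold, there is a smooth strictly plurisubharmonic function that is negative on the set and positive outside any prescribed neighborhood of it \cite[Theorem 5.1.6]{H}. So there is such a function $\varphi$ on $\Omega^*$ with $\varphi<0$ on $K$ and $\varphi>0$ where $r_0\ge a$. Put
\[
f_0=\delta^2r_0,\qquad f=\delta\varphi,\qquad f_1=1+\frac{r_1}{2a}.
\]
For small $\delta>0$ we have
\[
f<f_0\ \text{on }\Gamma_0,\quad f_0<f\ \text{on }\{r_0=a\},\quad
f_1<f\ \text{on }\{r_1=-2a\},\quad f<f_1\ \text{on }\{r_1=-a\}.
\]
By compactness these inequalities hold with a margin $2\gamma>0$. With $m$ as in Lemma \ref{max}, define
\[
v=\begin{cases}
m(f_0,f)&\text{on }\{r_0\le a\},\\
f&\text{on }\{r_0\ge a,\ r_1\le-2a\},\\
m(f,f_1)&\text{on }\{-2a\le r_1\le-a\},\\
f_1&\text{on }\{r_1\ge-a\}.
\end{cases}
\]
Adjacent formulas agree near their interfaces, so $v$ is smooth and strictly plurisubharmonic. It equals $f_0$ near $\Gamma_0$ and $f_1$ near $\Gamma_1$, which gives the boundary values and $\nabla v\ne0$ on $\partial M$. On the four pieces $v$ is at least $f_0$, $f$, $f$ and $\frac12$ respectively, so $v>0$ in $M^0$.
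\end{proof}

To pass to the limit we use the following results of Bedford and Taylor. Parts (i) and (ii) are basic pluripotential theory \cite{BT1,BT3}. Part (iii) is from \cite{BT2} and is needed only for Theorems \ref{formula} and \ref{conj}.

\begin{thmB}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Problem \eqref{MA} has at most one continuous plurisubharmonic solution.
\item[\rm(ii)] The measures $(dd^cw)^n$ and $dw\wedge d^cw\wedge(dd^cw)^{n-1}$ are weakly continuous under locally uniform convergence of continuous plurisubharmonic functions $w$.
\item[\rm(iii)] The solution $u$ of \eqref{MA} satisfies $\tilde N(\{\Gamma_1\})=I(u)\le I(w)$ for all $w\in\B$.
\end{enumerate}
\end{thmB}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{est} and \eqref{signs}, there is $A>0$ with $-A\eps\le\lambda(u^\eps)\le0$ on $M$ for all $\eps$. Put
\[
u_k=\Bigl(1-\frac1k\Bigr)u^{\eps_k}+\frac1k\,v,\qquad \eps_k=\frac{c_0}{2Ak}.
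\]
Then $\|u_k\|_{C^2(M)}\le C$ and
\[
\frac{c_0}{2k}\le\lambda(u_k)\le\frac Ck\quad\text{on } M .
\]
The lower bound is $-A\eps_k+c_0/k$. The upper bound follows by testing the complex Hessian of $u_k$ on a unit eigenvector for $\lambda(u^{\eps_k})$. So $u_k$ is strictly plurisubharmonic, and since its other eigenvalues are bounded, $0<(dd^cu_k)^n\le C/k$. It has the right boundary values, and $0<v\le u_k\le h<1$ in $M^0$. Hence $u_k\in\B$.

By the Arzel\`a--Ascoli theorem, every subsequence of $(u_k)$ has a further subsequence converging in $C^{1,\alpha}(M)$, for all $\alpha<1$, to a plurisubharmonic function in $C^{1,1}(M)$. The limit solves \eqref{MA} by Theorem B(ii). By Theorem B(i) all these limits coincide, so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
The measures $du_k\wedge d^cu_k\wedge(dd^cu_k)^{n-1}$ converge weakly in $M^0$ by Theorem B(ii). Their densities are uniformly bounded, so no mass escapes to $\partial M$. With Theorem B(iii) this gives
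\begin{equation}\label{energy}
I(u_k)\to I(u)=\tilde N(\{\Gamma_1\}).
\end{equation}
Stokes' formula, extended to $C^2$ functions by approximation, yields
\[
I(u_k)=\int_{\Gamma_1}d^cu_k\wedge(dd^cu_k)^{n-1}-\int_Mu_k(dd^cu_k)^n ,
\]
and the last integral tends to $0$. Let $\tau_k=\partial u_k/\partial r$. As forms on $\Gamma_1$ we have $d^cu_k=\tau_k\,d^cr$, and hence $dd^cu_k=d\tau_k\wedge d^cr+\tau_k\,dd^cr$. So the boundary integrand equals $\tau_k^n\,d^cr\wedge(dd^cr)^{n-1}$. Since $\tau_k\to\partial u/\partial r$ uniformly, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
By Theorem B(iii), $\tilde N(\{\Gamma_1\})$ is a lower bound for $I$ on $\B$. By \eqref{energy} it is approached along the sequence $u_k\in\B$.
\end{proof}

\noindent\emph{Remark.} The $u_k$ may be taken in $C^\infty(M)$. Indeed $u_k-v$ is a limit in $C^2(M)$ of smooth functions vanishing on $\partial M$. Since $u_k$ is strictly plurisubharmonic on $M$ with nonzero normal derivative, close enough approximations stay in $\B$ and keep the properties in Theorem \ref{main}. On the other hand, our proof uses the motions of $\C^n$, so it does not cover the extension to Stein manifolds mentioned in the closing remark of \cite{PG}.

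\end{document}
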